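\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{times,amsmath,amssymb,amsthm}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\Lambda}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\Gal}{\textup{Gal}}
\newcommand{\Hom}{\textup{Hom}}
\newcommand{\Fr}{\textup{Fr}}
\newcommand{\Cor}{\textup{Cor}}
\newcommand{\loc}{\textup{loc}}
\newcommand{\adj}{\textup{adj}}
\newcommand{\ur}{\textup{ur}}
\newcommand{\SBK}{H^1_{\mathcal{F}_{\textup{BK}}^*}(k,T^*)}
\newcommand{\Sstr}{H^1_{\textup{str}}(k,T^*)}

\numberwithin{equation}{section}
\newtheorem*{thma}{Theorem A}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
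\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{On Euler systems of rank $r$ and their cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of B\"uy\"ukboduk's theorem that an
Euler system of rank $r$ bounds the Bloch-Kato Selmer group by an $r\times r$
determinant. One linear condition singles out a cocycle in each cohomology
class, over all abelian $p$-extensions of the base field at once, and turns the
norm relations into identities between functions. The passage to rank one, the
derivative classes and their local behaviour are then read off from the values
of these functions. We use neither Kolyvagin systems nor the Poitou-Tate
sequence, and the bound in rank one is proved rather than quoted.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $p$ be an odd prime, $k$ a number field and $\oo$ the valuation ring of a
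finite extension $\Phi/\QQ_p$. Let $T$ be a lattice in a continuous
finite-dimensional $\Phi$-representation $V$ of $G_k$, ramified at finitely many
primes, and put $T^*=\Hom_\oo(T,\Phi/\oo)(1)$. The Bloch-Kato conjecture relates
the Selmer group of $T^*$ to an $L$-value. Perrin-Riou~\cite{pr} expects the two
to be linked by an Euler system whose terms lie in $r$-th exterior powers of
cohomology groups. B\"uy\"ukboduk~\cite[Theorem A]{buy} proved that such a
system bounds the order of the Selmer group. Our aim is to prove his theorem
directly.

The approaches to bounds of this kind that we know of are the following.
\begin{itemize}
\item[(i)] In \cite{buy}, the system is contracted to rank one, following
Rubin~\cite[\S6]{ru96} and Perrin-Riou~\cite[\S1.2.3]{pr}. The functionals used
come from a structure theorem for the semi-local cohomology at $p$. The theory
of Mazur and Rubin~\cite{mr04} is then applied to a modified Selmer structure.
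\item[(ii)] Burns, Sakamoto and Sano~\cite{bss} pass to the Kolyvagin and Stark
systems of higher rank introduced in~\cite{mr16}; see also~\cite{bb}.
\item[(iii)] The shortest route is to construct compatible global functionals,
contract, and quote Rubin's theorems in rank one~\cite{ru00}. Sakamoto and
Kurihara~\cite[\S4]{sk} and Xu~\cite[\S7]{xu} do this over Iwasawa algebras.
(Xu also has a different argument for the $\mu$-invariant.)
\end{itemize}
All three rest on the construction and local analysis of derivative classes
in~\cite[Chapter 4]{ru00}, which goes through the universal Euler system.

We keep the outline of (iii), but replace both the construction of the
functionals and that chapter by one observation. Since the residual
representation has no invariants, a fixed linear condition selects exactly one
cocycle in each class of $H^1(k,T\otimes\oo[\Gal(K/k)])$, for every abelian
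$p$-extension $K/k$ (Proposition~\ref{prop:normal}). A class thus has a
\emph{value} at each $g\in G_k$. We use this three times.
\begin{enumerate}
\item Evaluation at $g$ is equivariant and commutes with corestriction. It
supplies the functionals that lower the rank (Proposition~\ref{prop:contract}).
\item Write a generator of inertia at each auxiliary prime $\qq$ as $1+x_\qq$,
and set $x_\qq^2=0$. By the norm relations, every value of the Euler system is
divisible by $\prod x_\qq$. The quotient is the derivative cocycle
(Proposition~\ref{prop:divisible}).
\item Its ramification at $\qq$ is found by evaluating on the relation
$\varphi\sigma=\sigma^{\mathbf{N}\qq}\varphi$ of the tame Galois group
(Proposition~\ref{prop:local}).
\end{enumerate}
Kolyvagin's induction and the reciprocity law then finish the proof
(\S\ref{sec:applications}).

Much of this is borrowed. The contraction is that of Rubin and Perrin-Riou. The
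induction is Kolyvagin's~\cite{kol}, and the bound in rank one is due to
Kato~\cite{kato}, Perrin-Riou~\cite{pr} and Rubin~\cite{ru00}, as is the use of
the cyclotomic tower to control local behaviour.
Lemmas~\ref{lem:bad}--\ref{lem:primes} are versions of standard steps
in~\cite{ru00,mr04}. The description of Kolyvagin's derivatives as Taylor
coefficients of a group ring element appears in Darmon's work~\cite{darmon}.
Adjusting individual cocycles by coboundaries is also common; see
\cite[\S6]{bt} for a recent instance. What we add is the simultaneous
normalization of the whole system, and the short proofs of (1)--(3) that it
permits.

\subsection{Notation and Hypotheses}
Let $\pi$ be a uniformizer of $\oo$ and $\FF=\oo/\pi$. Put $T_j=T/\pi^jT$ and
$T_j^*=T^*[\pi^j]$. Division by $\pi^j$ identifies $T_j$ with $(V/T)[\pi^j]$. We
write $\ell(M)$ for the length of an $\oo$-module and $\ell(x)$ for
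$\ell(\oo x)$. Cochains are continuous. For each prime $v$ of $k$ we fix a
decomposition group, with inertia subgroup $I_v$ and arithmetic Frobenius
$\Fr_v$. As $p$ is odd, the archimedean places play no role.

Let $k_\infty=\bigcup k_i$ be the cyclotomic $\ZZ_p$-extension of $k=k_0$, with
group $\Gamma$. Let $k(1)$ and $k(\qq)$ be the maximal $p$-extensions of $k$ in
the ray class fields modulo $1$ and modulo a prime $\qq\nmid p$. For squarefree
$\nn\neq1$, let $k(\nn)$ be the compositum of the $k(\qq)$ with $\qq\mid\nn$. Put
$$\Omega_m=k(1)\big(\mu_{p^m},(\oo_k^\times)^{1/p^m}\big),\qquad
\Omega=\textstyle\bigcup_m\Omega_m .$$
By class field theory, $\Gal(k(\qq)/k(1))$ is the inertia group at $\qq$, and is
isomorphic to the $p$-part of $(\oo_k/\qq)^\times$ modulo the global units.
Hence $\qq$ splits completely in $\Omega_m$ if and only if it splits completely
in $k(1)$ and $p^m$ divides $[k(\qq):k(1)]$.

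Let $\PP$ be a set of primes not dividing $p$ at which $T$ is unramified. Let
$\PP_m$ be the set of all primes $\qq\nmid p$ at which $T$ is unramified,
$\mathbf{N}\qq\equiv1\bmod\pi^m$ and $T_m/(\Fr_\qq-1)T_m\cong\oo/\pi^m$. Let
$\cQ_m\subset\PP_m$ consist of those that split completely in $\Omega_m$. The
following hypotheses, numbered as in~\cite{buy}, are in force throughout.
\begin{itemize}
\item[(\textbf{H.1})] $T_1$ is an irreducible $\FF[G_k]$-module.
\item[(\textbf{H.2})] Some $\tau\in G_\Omega$ satisfies $T/(\tau-1)T\cong\oo$.
\item[(\textbf{H.3})] $H^1(L_0/k,T_1)=H^1(L_0/k,T_1^*)=0$, where
$L_0=k(T,\mu_{p^\infty})$ is the field cut out by $T$ and $\mu_{p^\infty}$.
\item[(\textbf{H.5})] $\PP$ contains $\PP_t$ for some $t\geq1$.
\end{itemize}

\begin{rem}\label{rem:H2}
We have stated \textbf{H.2} in its usual form over a number field
(see \cite[\S2.2]{ru00} and \cite[\S4]{mr16}). The wording in \cite{buy} is taken
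from \cite{mr04}, where $k=\QQ$, and has $k(\mu_{p^\infty})$ in place of
$\Omega$. The two wordings agree for $k=\QQ$. Since $\Omega/k(\mu_{p^\infty})$ is
pro-$p$, they also agree whenever $\Gal(L_0/k(\mu_{p^\infty}))$ has no quotient
of order $p$.

In general it is the form above that the proof in \cite{buy} requires. That
proof uses, in \S3.4.1, the derivative classes of
\cite[Definition 4.4.10]{ru00}. Modulo $\pi^m$, these are defined for primes
that split completely in $k(1)$ and have $\pi^m\mid[k(\qq):k(1)]$. If every
$\PP_m$ contains such a prime, then any limit point of their Frobenius elements
is a $\tau$ as above. We therefore read the hypothesis of \cite{buy} in this
way, and claim nothing when no such $\tau$ exists.
\end{rem}

\subsection{Statement of the Main Result}
Let $H^1_f(k_v,T)$ be the kernel of the map from $H^1(k_v,T)$ to $H^1(I_v,V)$ if
$v\nmid p$, and to $H^1(k_v,V\otimes B_{\textup{cris}})$ if $v\mid p$. The
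Bloch-Kato Selmer group $\SBK$ consists of the classes in $H^1(k,T^*)$ that are
orthogonal to $H^1_f(k_v,T)$ at every $v$. The $\oo$-module
$$H^1_s(k_p,T)=\bigoplus_{v\mid p}H^1(k_v,T)/H^1_f(k_v,T)$$
is free. We denote by $\loc_p^s$ the natural map $H^1(k,T)\to H^1_s(k_p,T)$ and
its exterior powers.

\begin{thma}[Corollary~\ref{cor:main}]
Suppose that $H^1_s(k_p,T)$ has rank $r\geq1$. If $c_k$ is the initial term of
an Euler system of rank $r$ for $T$, then
$$\#\SBK\ \leq\ \big[\wedge^rH^1_s(k_p,T):\oo\cdot\loc_p^s(c_k)\big].$$
\end{thma}

This contains Theorem A of \cite{buy}, that is, Corollary 4.7(i)
there.\footnote{The introduction of \cite{buy} prints $H^1(k,T)$ on the right.
The module intended, and used in the proof, is $H^1_s(k_p,T)$.} In that setting
$r=d-d_+$, with $d=[k:\QQ]\dim V$ and $d_+=\sum_{v\mid\infty}\dim H^0(k_v,V)$.
The hypotheses \textbf{H.D} and \textbf{H.nE} of loc.\,cit.\ make $H^0(k_v,T)$
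and $H^2(k_v,T)$ vanish for $v\mid p$, so $\bigoplus_{v\mid p}H^1(k_v,T)$ has
rank $d$ by the local Euler characteristic formula. Hypothesis \textbf{H.pS}
says that its finite part has rank $d_+$. Thus $H^1_s(k_p,T)$ has rank $r$. We
have no other use for these three hypotheses, nor do we need $p>3$ or $k$ totally
real. The criterion for equality in terms of Kolyvagin systems and the
Iwasawa-theoretic results of \cite{buy} are separate statements, which we do not
discuss.

\section{Preliminaries: Local conditions, primes and cocycles}
\subsection{Local conditions and duality}
For $M=T$ or $T_j$ we use two standard facts (see \cite[Chapter I]{milne} and
\cite[\S1.4]{ru00}).
\begin{itemize}
\item \emph{Local duality.} The pairing
$\langle\,,\rangle_v:H^1(k_v,M)\times H^1(k_v,M^*)\to\Phi/\oo$ is perfect. If
$v\nmid p$ and $M$ is unramified at $v$, the two unramified subgroups are exact
annihilators of each other.
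\item \emph{Reciprocity.} $\sum_v\langle y,s\rangle_v=0$ for $y\in H^1(k,M)$ and
$s\in H^1(k,M^*)$.
\end{itemize}
Recall also that evaluation at Frobenius identifies $H^1_{\ur}(k_v,M)$ with
$M^{I_v}/(\Fr_v-1)M^{I_v}$, and that the same holds for $M^*$, $V$ and $V/T$.

\begin{lemma}\label{lem:bad}
There is an $e\geq0$, depending only on $T$, with the following property. If
$v\nmid p$ and the image of $y\in H^1(k_v,T_j)$ in $H^1(k_v,V/T)$ lies in
$\pi^eH^1_{\ur}(k_v,V/T)$, then $y$ is the reduction of an element of
$H^1_f(k_v,T)$.
\end{lemma}
\begin{proof}
The cokernel of $V^{I_v}\to(V/T)^{I_v}$ is finite, and is zero when $T$ is
unramified at $v$. Let $\pi^e$ kill all these cokernels. Then $y$ has the same
image in $H^1(k_v,V/T)$ as some $u\in H^1_{\ur}(k_v,V)$. By the exact sequence
$$0\longrightarrow T\xrightarrow{\ (1,\,\pi^{-j})\ }T_j\oplus V\longrightarrow
V/T\longrightarrow0,$$
the pair $(y,u)$ comes from a class in $H^1(k_v,T)$. This class lies in
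$H^1_f(k_v,T)$ because $u$ is unramified.
\end{proof}

\subsection{Choosing primes}
Put $L=L_0\Omega$.

\begin{lemma}\label{lem:vanish}
\textup{(i)} $H^0(k,T_1)=H^0(k,T_1^*)=0$. Consequently
$$H^1(k,T_j)=H^1(k,V/T)[\pi^j]\quad\text{and}\quad
H^1(k,T_j^*)=H^1(k,T^*)[\pi^j].$$
\textup{(ii)} For $Y=T_j$ or $T_j^*$, the restriction $H^1(k,Y)\to\Hom(G_L,Y)$ is
injective.
\end{lemma}
\begin{proof}
Since $L_0\supset k_\infty$, we have $H^1(L_0/k,\FF)\neq0$. By \textbf{H.3},
neither of the irreducible modules $T_1$, $T_1^*$ is isomorphic to $\FF$. This
gives (i). By duality, neither is isomorphic to $\FF(1)$. Kummer theory embeds
$\Gal(L/L_0)$ equivariantly in
$\Gal(k(1)/k)\times\Hom(\oo_k^\times,\ZZ_p(1))$, so this group has no non-zero
equivariant homomorphism to $T_1$ or $T_1^*$. Inflation-restriction and
\textbf{H.3} now give $H^1(L/k,Y)=0$ for $j=1$, hence for all $j$ by induction.
\end{proof}

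\begin{lemma}\label{lem:primes}
Let $\alpha\in H^1(k,T_m)$ and $\beta\in H^1(k,T_j^*)$ be non-zero. For every
$m'\geq1$ there are infinitely many $\qq\in\cQ_{m'}$ with $\loc_\qq\alpha\neq0$
and $\loc_\qq\beta\neq0$.
\end{lemma}
\begin{proof}
Represent $\alpha$ and $\beta$ by cocycles. By Lemma~\ref{lem:vanish}(ii),
$\alpha(G_L)$ spans a non-zero $G_k$-submodule of $T_m$, which contains
$T_m[\pi]$ by \textbf{H.1}. By \textbf{H.2}, $(\tau-1)T_m$ is a proper direct
summand of the $\oo$-module $T_m$, so it does not contain $T_m[\pi]$. Thus the
homomorphism $G_L\to T_m/(\tau-1)T_m$ induced by $\alpha$ is non-zero. As
$\alpha(g\tau)=\alpha(g)+\alpha(\tau)$ for $g\in G_L$, the set of $g\in G_L$
with $\alpha(g\tau)\in(\tau-1)T_m$ has Haar measure at most $1/p$. The same
holds for $\beta$, because $\tau$ acts on $T_j^*$ by the inverse transpose.

Since $2/p<1$, some $g$ lies in neither set. By Chebotarev's theorem, infinitely
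many primes have Frobenius conjugate to $g\tau$ in a given finite Galois
extension of $k$. Take one that contains $\Omega_{m'}$ and through which
$T_{m'}$, $T_m$, $T_j^*$, $\alpha$ and $\beta$ factor.
\end{proof}

\subsection{Normalized cocycles}\label{subsec:normal}
Let $K/k$ be a finite abelian $p$-extension with group $\Delta_K$, and let
$g\in G_k$ act on $T\otimes\oo[\Delta_K]$ as $g\otimes g^{-1}$. Shapiro's lemma
gives an $\oo[\Delta_K]$-linear identification
$$H^1(K,T)=H^1(k,T\otimes\oo[\Delta_K]),$$
under which corestriction is induced by the projection of group rings.

As $H^0(k,T_1)=0$, there are finitely many $g_i\in G_k$ such that
$w\mapsto((g_i-1)w)_i$ is injective on $T_1$. Lifting a linear left inverse of
this map, we obtain $u_i\in\textup{End}_\oo(T)$ with
$$\textstyle\sum_iu_i(g_i-1)\equiv1\pmod\pi\qquad\text{on }T.$$
We fix the $g_i$ and $u_i$, independently of $K$. A cocycle
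$z:G_k\to T\otimes\oo[\Delta_K]$ is \emph{normalized} if $\sum_iu_iz(g_i)=0$.

\begin{prop}\label{prop:normal}
Every class in $H^1(K,T)$ contains exactly one normalized cocycle.
\end{prop}
\begin{proof}
Adding the coboundary of $w$ to $z$ adds $\sum u_i(g_i-1)w$ to $\sum u_iz(g_i)$.
The endomorphism $\sum u_i(g_i-1)$ of $T\otimes\oo[\Delta_K]$ is the identity
modulo the maximal ideal of the local ring $\oo[\Delta_K]$, so it is bijective.
\end{proof}

From now on we identify $y\in H^1(K,T)$ with its normalized cocycle. By
uniqueness, $y\mapsto y(g)$ is $\oo[\Delta_K]$-linear, and $(\Cor\,y)(g)$ is the
projection of $y(g)$.

\begin{define}
A \emph{coordinate} $f$ is a finite list of pairs
$(\lambda_i,h_i)\in\Hom_\oo(T,\oo)\times G_k$. For every $K$ it defines an
$\oo[\Delta_K]$-linear map
$$f_K:H^1(K,T)\longrightarrow\oo[\Delta_K],\qquad
y\longmapsto\textstyle\sum_i(\lambda_i\otimes1)\,y(h_i).$$
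\end{define}

The maps $f_K$ are compatible with corestriction, and coordinates separate the
points of $H^1(K,T)$, which is therefore torsion-free. A normalized cocycle
whose values are all divisible by $\pi^a$ is $\pi^a$ times a normalized cocycle.
Hence
\begin{equation}\label{eqn:integral}
H^1(K,T)=\{y\in\Phi\otimes H^1(K,T):f_K(y)\in\oo[\Delta_K]\text{ for every
coordinate }f\}.
\end{equation}

\section{Euler systems of rank $r$ and their derivative classes}
Exterior powers of $H^1(K,T)$ are taken over $\oo[\Delta_K]$. Rubin's lattice
$\wedge_0^rH^1(K,T)$ is the set of elements of $\Phi\otimes\wedge^rH^1(K,T)$ that
$\psi_1\wedge\dots\wedge\psi_r$ sends into $\oo[\Delta_K]$, for all
$\oo[\Delta_K]$-linear maps $\psi_i:H^1(K,T)\to\oo[\Delta_K]$. For $\qq\in\PP$ put
$$P_\qq(x)=\det\big(1-\Fr_\qq^{-1}x\mid\Hom_\oo(T,\oo)(1)\big)
=\det\big(1-\mathbf{N}\qq^{-1}\Fr_\qq\,x\mid T\big).$$

\begin{define}\label{def:ES}
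An \emph{Euler system of rank $r$} is a family
$c_{i,\nn}\in\wedge_0^rH^1(k_ik(\nn),T)$, indexed by $i\geq0$ and the squarefree
products $\nn$ of primes of $\PP$, such that
$$\Cor(c_{i,\nn})=\Big(\prod_{\qq\mid\nn/\nn'}P_\qq(\Fr_\qq^{-1})\Big)c_{i',\nn'}
\qquad\text{for }i'\leq i,\ \nn'\mid\nn.$$
Here $\Cor$ is the $r$-th exterior power of corestriction. The \emph{initial
term} is $c_k=\Cor_{k(1)/k}(c_{0,1})$.
\end{define}

It is enough to be given $c_{i,1}$ over $k_i$ instead of $k_ik(1)$; see
Remark~\ref{rem:bottom}.

\subsection{From rank $r$ to rank one}
Given coordinates $f^1,\dots,f^{r-1}$, define
$$\Psi_K(y_1\wedge\dots\wedge y_r)=\sum_{i=1}^r(-1)^{i+1}
\det\big(f^a_K(y_b)\big)_{a<r,\ b\neq i}\cdot y_i,$$
and extend $\Phi$-linearly. For $r=1$ this is the identity.

\begin{prop}\label{prop:contract}
The maps $\Psi_K$ carry an Euler system of rank $r$ with initial term $c_k$ to an
Euler system of rank one, with terms in the groups $H^1(K,T)$ and with initial
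term $\Psi_k(c_k)$.
\end{prop}
\begin{proof}
For any coordinate $f$ we have
$f_K\circ\Psi_K=f_K\wedge f_K^1\wedge\dots\wedge f_K^{r-1}$. By
\eqref{eqn:integral}, $\Psi_K$ therefore maps $\wedge_0^rH^1(K,T)$ into
$H^1(K,T)$. The maps $\Psi_K$ are $\oo[\Delta_K]$-linear and commute with
corestriction, so they preserve the norm relations.
\end{proof}

\subsection{The derivative classes}\label{subsec:derivative}
Fix an Euler system of rank one and an integer $m\geq t$, and put $A=\oo/\pi^m$.
In the rest of this section $\qq$ lies in $\cQ_m\subset\PP$, and $\nn$, $\nn\qq$
denote squarefree products of such primes. Choose a Frobenius element
$\varphi_\qq$, and an element $\sigma_\qq\in I_\qq$ that topologically generates
tame inertia. Put $x_\qq=\sigma_\qq^{-1}-1$ and
$x_\nn=\prod_{\qq\mid\nn}x_\qq$, and define
$$\LL_\nn=A[[\Gal(k_\infty k(\nn)/k)]]\big/(x_\qq^2:\qq\mid\nn),\qquad
R_\nn=A[\Gal(k(\nn)/k)]\big/(x_\qq^2:\qq\mid\nn).$$

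In either Galois group, the inertia groups $\langle\sigma_\qq\rangle$ for
$\qq\mid\nn$ generate their direct product, and dividing by one of them removes
$\qq$ from $\nn$. Thus $\LL_{\nn\qq}/(x_\qq)=\LL_\nn$ and
$R_{\nn\qq}/(x_\qq)=R_\nn$. Each inertia group has order divisible by $p^m$, so
$R_\nn$ is free over the truncated polynomial ring
$D_\nn=A[x_\qq:\qq\mid\nn]/(x_\qq^2:\qq\mid\nn)$. It follows that
$\bigcap_{\qq\mid\nn}x_\qq R_\nn=x_\nn R_\nn$, that this ideal is a direct
summand of $R_\nn$ as an $A$-module, and that there is a well-defined map
$$\varepsilon_\nn:x_\nn R_\nn\longrightarrow A,\qquad
x_\nn a\longmapsto\text{the augmentation of }a.$$

The normalized cocycles $c_{i,\nn}$ are compatible as $i$ varies. They define a
cocycle $z_\nn:G_k\to T\otimes\LL_\nn$, whose image in $T\otimes R_\nn$ we call
$\bar z_\nn$. The norm relation is now an equality of functions on $G_k$:
\begin{equation}\label{eqn:norm}
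z_{\nn\qq}\bmod x_\qq=E_\qq z_\nn,\qquad
E_\qq:=P_\qq(\Fr_\qq^{-1})=\det\nolimits_{\LL_\nn}(1-\varphi_\qq\mid T\otimes\LL_\nn).
\end{equation}
The last equality holds because $\mathbf{N}\qq=1$ in $A$.

\begin{prop}\label{prop:divisible}
The cocycle $\bar z_\nn$ takes its values in $T\otimes x_\nn R_\nn$.
\end{prop}
\begin{proof}
We use induction on $\nn$, the case $\nn=1$ being trivial. Let $\qq\mid\nn$.
Since $\qq$ splits in $k(1)$, the image of $E_\qq$ in $R_1$ is
$\det(1-\varphi_\qq\mid T_m)=0$. Its image in $R_{\nn/\qq}$ therefore lies in the
ideal $(x_{\qq'}:\qq'\mid\nn/\qq)$, which kills $x_{\nn/\qq}$. By
\eqref{eqn:norm} and induction, $\bar z_\nn\equiv0\bmod x_\qq$. This holds for
every $\qq\mid\nn$.
\end{proof}

\begin{define}
The \emph{derivative class} $\kappa_\nn\in H^1(k,T_m)$ is given by the cocycle
$(1\otimes\varepsilon_\nn)\circ\bar z_\nn$. In particular $\kappa_1$ is the
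reduction of $c_k$ modulo $\pi^m$.
\end{define}

\subsection{Local properties}
The cyclotomic tower is there to make $\Fr-1$ injective.

\begin{lemma}\label{lem:injective}
Let $\varphi$ be a Frobenius element at a prime $v\nmid p$, and let $B$ be a
finite $A$-module on which $\varphi$ acts by an automorphism. Then $\varphi-1$
is injective on $B\otimes_A\LL_\nn$.
\end{lemma}
\begin{proof}
Some positive power of $\varphi$ acts as $1\otimes\gamma$, with
$\gamma\in\Gal(k_\infty k(\nn)/k)$. As $v$ does not split completely in
$k_\infty$, the element $\gamma$ topologically generates an open subgroup
isomorphic to $\ZZ_p$. Hence $\LL_\nn$ is free of finite rank over
$D_\nn[[\gamma-1]]$, and so over $A[[\gamma-1]]$. Thus $B\otimes_A\LL_\nn$ is a
sum of copies of $B[[\gamma-1]]$, in which $\gamma$ fixes only $0$.
\end{proof}

We write $\adj$ for the adjugate of an endomorphism of a free module.

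\begin{prop}\label{prop:local}
\textup{(i)} $\kappa_\nn$ is unramified at every prime $v\nmid\nn p$.

\noindent\textup{(ii)}
$\kappa_{\nn\qq}(\sigma_\qq)=-\adj(1-\varphi_\qq\mid T_m)\,\kappa_\nn(\varphi_\qq)$.
In particular $\ell(\kappa_{\nn\qq}(\sigma_\qq))=\ell(\loc_\qq\kappa_\nn)$.
\end{prop}
\begin{proof}
(i) The group $I_v$ acts trivially on $\LL_\nn$, which is a product of copies of
$A$, and $B=H^1(I_v,T_m)$ is finite. So
$H^1(I_v,T\otimes\LL_\nn)=B\otimes_A\LL_\nn$. The class of $z_\nn|_{I_v}$ is fixed
by Frobenius, and vanishes by Lemma~\ref{lem:injective}. Hence
$\bar z_\nn|_{I_v}$ is a coboundary in $T\otimes R_\nn$, and so also in the
$I_v$-direct summand $T\otimes x_\nn R_\nn$.

(ii) Write $z=z_{\nn\qq}$ and $N=\mathbf{N}\qq$, and drop the index $\qq$ from
$\sigma$, $\varphi$, $x$. Wild inertia at $\qq$ acts trivially on
$T\otimes\LL_{\nn\qq}$ and has pro-order prime to $p$, so $z$ vanishes on it.
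Therefore $z(\varphi\sigma)=z(\sigma^N\varphi)$. Now $\sigma$ acts as $1+x$, with
$x^2=0$ and $p^m\mid N-1$. So $\sigma^N$ acts as $1+x$, and
$1+\sigma+\dots+\sigma^{N-1}$ acts as $N+\binom N2x=1$. Expanding both sides by
the cocycle rule gives
\begin{equation}\label{eqn:tame}
(\varphi-1)\,z(\sigma)=x\,z(\varphi).
\end{equation}
Multiplication by $x$ defines a $G_k$-equivariant map
$T\otimes\LL_\nn\to T\otimes\LL_{\nn\qq}$, and \eqref{eqn:norm} gives
$$x\,z(\varphi)=x\,E_\qq\,z_\nn(\varphi)
=(1-\varphi)\,x\,\adj(1-\varphi)\,z_\nn(\varphi).$$
By Lemma~\ref{lem:injective} we may cancel $\varphi-1$, so that
$z(\sigma)=-x\,\adj(1-\varphi)\,z_\nn(\varphi)$. Projecting to $R_{\nn\qq}$ and
applying $\varepsilon_{\nn\qq}$ yields the formula.

On $T_m$ the map $1-\varphi$ has Smith form $\textup{diag}(1,\dots,1,0)$, so its
adjugate has kernel $(\varphi-1)T_m$. The adjugate is thus injective on
$T_m/(\varphi-1)T_m=H^1_{\ur}(k_\qq,T_m)$, which contains $\loc_\qq\kappa_\nn$
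by (i).
\end{proof}

\begin{rem}\label{rem:bottom}
This remark matters only if $p$ divides the class number of $k$. The definition
in \cite{buy} can be read as giving $c_{i,1}$ over $k_i$ alone. Then $z_1$ has
values in $T\otimes A[[\Gamma]]$, the class $\kappa_1$ is its augmentation, and
only the step from $1$ to $\qq$ needs a change.

Let $d_\qq=z_\qq\bmod x_\qq$, which has values in $T\otimes\LL_1$, and fix
$\qq_0\in\cQ_m$. Projecting $z_{\qq\qq_0}$ in two ways gives
$E_{\qq_0}d_\qq=E_\qq d_{\qq_0}$. As the determinant of an injective endomorphism,
$E_{\qq_0}$ is not a zero divisor in the one-dimensional local ring $\LL_1$. So
the ideal $E_{\qq_0}\ker(\LL_1\to R_1)$ is open. Since $E_\qq$ is a multiple of
$\Fr_\qq-1$, this ideal contains $E_\qq$ for all $\qq\in\cQ_{m'}$, once $m'\geq m$
is large. For these $\qq$ the image of $d_\qq$ in $T\otimes R_1$ vanishes, which
is Proposition~\ref{prop:divisible} for $\nn=\qq$.

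Next, \eqref{eqn:tame} and Lemma~\ref{lem:injective} give $z_\qq(\sigma)=xw$,
where $w\in T\otimes\LL_1$ satisfies $(\varphi-1)w=d_\qq(\varphi)$. Project to
$A[[\Gamma]]$, where $d_\qq$ becomes $E_\qq z_1$, and cancel $\varphi-1$ as
before. This gives Proposition~\ref{prop:local}(ii) for $\nn=1$. Both
propositions therefore hold for products of primes of $\cQ_{m'}$, and in
\S\ref{sec:applications} one takes the primes from that set.
\end{rem}

\section{Applications}\label{sec:applications}
\subsection{The strict Selmer group}
Let $\Sstr$ be the submodule of $\SBK$ formed by the classes that vanish at
every $v\mid p$. It is the union of its finite submodules. The next statement is
a form of \cite[Theorem 2.2.2]{ru00}.

\begin{thm}\label{thm:rankone}
Let $c_k$ be the initial term of an Euler system of rank one. Then $c_k$ is
unramified outside $p$, and $c_k\in\pi^{\ell(X)}H^1(k,T)$ for every finite
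submodule $X\subset\Sstr$.
\end{thm}
\begin{proof}
The first assertion is Proposition~\ref{prop:local}(i) for $\nn=1$ and all large
$m$, since $H^1(I_v,T)=\varprojlim H^1(I_v,T_m)$. For the second, suppose that
$c_k$ is divisible by $\pi^b$ but not by $\pi^{b+1}$. We must show that
$\ell(X)\leq b$.

Choose $j\geq1$ so large that $X\subset H^1(k,T_j^*)$ and that $X$ maps to zero in
$H^1(k_v,T_j^*)$ for all $v\mid p$. Form the classes $\kappa_\nn$ for some
$m\geq\max(t,b+j+e)$, with $e$ as in Lemma~\ref{lem:bad}, and put
$$a_\nn=\ell(\kappa_\nn),\qquad
X_\nn=\ker\Big(X\longrightarrow\bigoplus_{\qq\mid\nn}H^1(k_\qq,T_j^*)\Big).$$
Since $H^1(k,T)$ is torsion-free and $H^1(k,T)/\pi^m$ injects into $H^1(k,T_m)$,
we have $a_1=m-b\geq j+e$. We claim that if $a_\nn\geq j+e$ and $X_\nn\neq0$, then
some $\qq\nmid\nn$ in $\cQ_m$ satisfies
\begin{equation}\label{eqn:step}
0<\ell(X_\nn/X_{\nn\qq})\leq a_{\nn\qq}-a_\nn .
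\end{equation}
Granting this, we start at $\nn=1$ and add primes until $X_\nn=0$. Summing
\eqref{eqn:step} gives $\ell(X)\leq a_\nn-a_1\leq m-(m-b)=b$.

To prove the claim, apply Lemma~\ref{lem:primes} to $\pi^{a_\nn-1}\kappa_\nn$ and
a non-zero element of $X_\nn$. We obtain a prime $\qq\nmid\nn$ at which all of $X$
is unramified, with $\ell(\loc_\qq\kappa_\nn)=a_\nn$ and $X_{\nn\qq}\neq X_\nn$.
By Proposition~\ref{prop:local}(ii), $\ell(\kappa_{\nn\qq}(\sigma_\qq))=a_\nn$.
This value depends only on the cohomology class, as $T$ is unramified at $\qq$,
so $a_{\nn\qq}\geq a_\nn\geq j+e$. By Lemma~\ref{lem:vanish}(i) we may regard
$$y=\pi^{a_{\nn\qq}-j}\kappa_{\nn\qq}$$
as an element of $H^1(k,T_j)$.

Let $s\in X_\nn$. At $v\mid\nn p$ the class $s$ vanishes. At $v\nmid\nn\qq p$ the
class $y$ lifts to $H^1_f(k_v,T)$, by Proposition~\ref{prop:local}(i) and
Lemma~\ref{lem:bad}. Hence $\langle y,s\rangle_v=0$ for all $v\neq\qq$, and by
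reciprocity also for $v=\qq$. So $X_\nn/X_{\nn\qq}$ embeds in the annihilator of
$y$ in $H^1_{\ur}(k_\qq,T_j^*)$. The latter module has length $j$ and is dual to
$H^1(k_\qq,T_j)/H^1_{\ur}(k_\qq,T_j)$, where the image of $y$ has length at least
$\ell(y(\sigma_\qq))\geq a_\nn-(a_{\nn\qq}-j)$. The annihilator therefore has
length at most $a_{\nn\qq}-a_\nn$, which proves \eqref{eqn:step}.
\end{proof}

\begin{thm}\label{thm:rankr}
Let $c_k\neq0$ be the initial term of an Euler system of rank $r\geq1$. Then
$\Sstr$ has finite length $a$, and $c_k\in\pi^a\wedge^rM$ for a free submodule
$M\subset H^1(k,T)$ of finite rank that maps into $H^1_f(k_v,T)$ for all
$v\nmid p$.
\end{thm}
\begin{proof}
Let $U\subset\Phi\otimes H^1(k,T)$ be a subspace of least dimension with
$c_k\in\wedge^rU$, and put $M=U\cap H^1(k,T)$. The restrictions of the coordinates
to $U$ form an $\oo$-module. They separate points and are integral on $M$, which
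spans $U$, so they form a lattice in the dual of $U$. By \eqref{eqn:integral},
$M$ is the dual lattice. Thus $M$ is free of finite rank, and every element of
$\Hom_\oo(M,\oo)$ is the restriction of a coordinate.

By Proposition~\ref{prop:contract}, Theorem~\ref{thm:rankone} applies to each
class $\Psi_k(c_k)$. These classes span $U$: if a non-zero linear form $\lambda$
on $U$ killed them all, then the contraction of $c_k$ by $\lambda$ would vanish,
and $c_k$ would lie in $\wedge^r\ker\lambda$. They are unramified outside $p$, so
$M$ maps into $H^1_f(k_v,T)$ for $v\nmid p$.

Finally, fix a basis of $M$. Each coefficient of $c_k$ in the induced basis of
$\wedge^rM$ has the form $f_k(\Psi_k(c_k))$, so it is divisible by
$\pi^{\ell(X)}$ for every finite $X\subset\Sstr$. As some coefficient is
non-zero, $a$ is finite and $c_k\in\pi^a\wedge^rM$.
\end{proof}

\subsection{The Bloch-Kato Selmer group}
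\begin{cor}\label{cor:main}
Suppose that $H^1_s(k_p,T)$ has rank $r\geq1$, and let $c_k$ be the initial term
of an Euler system of rank $r$. Then
$$\#\SBK\ \leq\ \big[\wedge^rH^1_s(k_p,T):\oo\cdot\loc_p^s(c_k)\big].$$
\end{cor}
\begin{proof}
We may assume that $\loc_p^s(c_k)\neq0$, since the index is infinite otherwise.
Take $a$ and $M$ from Theorem~\ref{thm:rankr}, and put $H=H^1_s(k_p,T)$ and
$M'=\loc_p^s(M)$. Then $\loc_p^s(c_k)\in\pi^a\wedge^rM'$. So $M'$ has rank $r$, and
$$[\wedge^rH:\oo\cdot\loc_p^s(c_k)]\ \geq\ \#(\oo/\pi^a)\cdot[\wedge^rH:\wedge^rM']
\ =\ \#\Sstr\cdot[H:M'].$$
A class $s\in\SBK$ defines the homomorphism
$\sum_{v\mid p}\langle\,\cdot\,,s\rangle_v:H\to\Phi/\oo$. By reciprocity, this
homomorphism kills $M'$. By local duality, it is zero only if $s\in\Sstr$. Hence
$\Sstr$ has index at most $[H:M']$ in $\SBK$.
\end{proof}

\end{document}
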